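\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Test functions for $\Homeo(S^{1})$]{Test functions for random walks on the circle homeomorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Choi's exponential bounds for the probabilistic Tits alternative and for synchronization in $\Homeo(S^{1})$, including their stability under perturbation. The Hahn--Banach theorem and Azuma's inequality take the place of the pivoting technique. No Schottky pair is needed as an input, so the theorems of Margulis and Malicet are reproved along the way.

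\medskip
\noindent{\bf Keywords.} Circle homeomorphism, random walk, Tits alternative, synchronization.

\noindent{\bf MSC classes:} 37E10, 37H12, 57M60, 60G50
\end{abstract}

\maketitle

\section{Introduction}

Tits proved that a finitely generated linear group with no nonabelian free subgroup is virtually solvable \cite{Tits}. For groups acting on the circle, the right substitute for solvability is the existence of an invariant probability measure. This was conjectured by {\'E}tienne Ghys and proved by Gregory Margulis \cite{Margulis}; see \cite{Ghys,Glasner} for other proofs. The free subgroups come from the following ping-pong configuration.

\begin{dfn}
Two homeomorphisms $f_{1}, f_{2}$ of $S^{1}$ form a \emph{Schottky pair} if there are finite unions of intervals $U_{1}, U_{2}, V_{1}, V_{2}$ with pairwise disjoint closures such that $f_{i}(S^{1} \setminus U_{i}) \subseteq V_{i}$, or equivalently $f_{i}^{-1}(S^{1} \setminus V_{i}) \subseteq U_{i}$, for $i=1,2$. The pair is \emph{associated with intervals} if the four sets can be taken to be intervals.
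\end{dfn}

A subsemigroup $G$ of $\Homeo(S^{1})$ is \emph{proximal} if $\inf_{g \in G} d(gx, gy) = 0$ for all $x, y \in S^{1}$. The result of Margulis and Ghys extends to semigroups, by the work of Dominique Malicet \cite{Malicet} or by a direct argument of Inhyeok Choi.

\begin{theorem}[{\cite[Theorem 1]{Choi}}]\label{thm:weakTits}
A subsemigroup of $\Homeo(S^{1})$ that preserves no probability measure on $S^{1}$ contains a Schottky pair. If it is also proximal, it contains one associated with intervals.
\end{theorem}

Next one asks whether random elements form a Schottky pair. For a Borel probability measure $\mu$ on $\Homeo(S^{1})$, let $G_{\mu}$ be the semigroup generated by $\supp \mu$. For a set $\U$ of such measures, a \emph{$\U$-walk} is a process
\[
Z_{n} = g_{n} \cdots g_{1}
\]
whose steps $g_{k}$ are independent and have laws in $\U$. These laws may vary with $k$. Neighborhoods of measures refer to the weak-$\ast$ topology.

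Following Richard Aoun's work on linear groups \cite{Aoun}, Mart{\'i}n Gilabert Vio answered the question with an exponential bound for proximal groups of diffeomorphisms under a moment condition \cite{GV}. Choi proved such a bound with no proximality, regularity or moment assumption.

\begin{theorem}[{\cite[Theorem 2]{Choi}}]\label{thm:probTits}
Suppose that neither $G_{\mu_{1}}$ nor $G_{\mu_{2}}$ preserves a probability measure on $S^{1}$. Then there are $\kappa>0$ and neighborhoods $\U_{i}$ of $\mu_{i}$ such that every $\U_{1}$-walk $(Z_{n})$ and every independent $\U_{2}$-walk $(Z_{n}')$ satisfy
\[
\Prob\big(\textrm{$Z_{n}$ and $Z_{n}'$ form a Schottky pair}\big) \ge 1 - \tfrac{1}{\kappa} e^{-\kappa n} \qquad (n \ge 1).
\]
If both semigroups are also proximal, the pair can be required to be associated with intervals.
\end{theorem}

We have added the last assertion in order to deduce Theorem \ref{thm:weakTits}.

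A second question is whether random orbits approach each other. Such synchronization was studied by Antonov \cite{Antonov}, by Kleptsyn and Nalskii \cite{KN}, and by Deroin, Kleptsyn and Navas \cite{DKN}. Malicet showed that, in the absence of an invariant measure, each point almost surely has a neighborhood that is contracted exponentially fast \cite[Theorem A]{Malicet}. Choi's quantitative versions read as follows.

\begin{theorem}[{\cite[Theorems 3 and 1.6]{Choi}}]\label{thm:local}
Suppose that $G_{\mu}$ preserves no probability measure on $S^{1}$. Then there are $q \in (0,1)$, $\kappa>0$ and a neighborhood $\U$ of $\mu$ with the following property. For every $\U$-walk $(Z_{k})$, every probability measure $\nu$ on $S^{1}$, every $x \in S^{1}$ and every $n \ge 1$, with probability at least $1 - \frac{1}{\kappa}e^{-\kappa n}$ there is an open set $I$ such that
\[
x \in I, \qquad \nu(I) \ge 1-q^{n}, \qquad \nu(Z_{k} I) \le q^{k} \quad \textrm{for all } k \ge n.
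\]
The number of components of $I$ is bounded in terms of $\mu$ alone.
\end{theorem}

\begin{theorem}[{\cite[Theorems 4 and 1.6]{Choi}}]\label{thm:localProx}
If $G_{\mu}$ is proximal and has no global fixed point, then the conclusion of Theorem \ref{thm:local} holds with $I$ an interval.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5]{Choi}}]\label{thm:sync}
If $G_{\mu}$ is proximal and has no global fixed point, then there are $\kappa>0$ and a neighborhood $\U$ of $\mu$ such that every $\U$-walk satisfies
\[
\Prob\big( d(Z_{n}x, Z_{n}y) < e^{-\kappa n} \big) \ge 1 - \tfrac{1}{\kappa}e^{-\kappa n} \qquad (x, y \in S^{1},\ n \ge 1).
\]
\end{theorem}

Theorems \ref{thm:probTits} and \ref{thm:sync} involve only the law of the walk at time $n$, so they apply equally to right random walks.

The purpose of this paper is to give a simpler proof of these five theorems. The proof in \cite{Choi}, which is the only earlier one we know for Theorems \ref{thm:probTits}--\ref{thm:sync} in this generality, has three stages. It establishes Theorem \ref{thm:weakTits} by topological dynamics, enlarges a Schottky pair to a large Schottky set, and adapts S{\'e}bastien Gou{\"e}zel's pivoting technique \cite{Gouezel}. We use none of these stages, and no stationary measure or invariance principle.

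Our method is to tell forward orbits from backward orbits. When there is no invariant measure, the Hahn--Banach theorem provides a function whose sum $T(x)$ along the first $n$ steps of the orbit of $x$ behaves as follows. Outside events of exponentially small probability,
\[
T(x) < 0.1n \quad \textrm{for a given $x$}, \qquad\qquad T(Z_{n}^{-1}y) > 0.9n \quad \textrm{for a given $y$}.
\]
Both estimates are instances of Azuma's inequality, the second with time reversed. The total variation of $T$ on the circle is $O(n)$, so $T$ climbs from $0.1n$ to $0.9n$ only a bounded number of times. The resulting peaks of $T$ are repelling intervals for $Z_{n}$, and the theorems follow by union bounds.

Several ingredients have precedents. The use of the Hahn--Banach theorem to trade invariant measures for positive functions is classical. See Sullivan \cite{Sullivan}, and Deroin and Kleptsyn \cite{DK}, who obtain contraction in conformal systems with its help. The martingale treatment of sums along a Markov chain goes back to Breiman \cite{Breiman}. Cutting the walk in half to separate its attractor from its repeller is a standard device, used in \cite{Aoun,GV,Choi}, and the blocks of doubling length in Subsection \ref{subsec:local} are taken from \cite[Section 4.3]{Choi}. Malicet and Militon \cite{MM} also derive a Tits alternative from random walks, starting from Malicet's contraction argument. What we believe to be new is the comparison of the two time directions through one function of controlled variation (Lemma \ref{lem:main}).

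\subsection{Sharpness of the results}
As discussed in \cite[Section 1.1]{Choi}, the hypotheses cannot be dropped. Rotations violate the conclusions of Theorems \ref{thm:weakTits}--\ref{thm:local}. The powers of a parabolic M{\"o}bius map form a proximal semigroup that contracts only at a polynomial rate, so global fixed points must be excluded in Theorems \ref{thm:localProx} and \ref{thm:sync}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects notation and standard facts. In Section \ref{sec:walks} we state one proposition on north--south dynamics and derive Theorems \ref{thm:weakTits}--\ref{thm:sync} from it. Section \ref{sec:test} proves the proposition.

\section{Preliminaries}\label{sec:prelim}

We write $S^{1} = \R/\Z$, with distance $d$, open balls $B(x, \epsilon)$ and Lebesgue measure $\Leb$. Points and $S^{1}$ itself count as closed intervals. The total variation of $\psi : S^{1} \to \R$ around the circle is denoted by $\Var \psi$. It is subadditive, and $\Var (\psi \circ g) = \Var \psi$ for every homeomorphism $g$.

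Let $H = \Homeo(S^{1})$, a separable metrizable group in the $C^{0}$-topology. On separable metric spaces, the product of two weakly convergent sequences of probability measures converges weakly to the product of the limits \cite[Theorem 2.8]{Billingsley}. Hence convolution of probability measures on $H$ is continuous, and so is the map
\begin{equation}\label{eqn:cts}
(\mu, x) \mapsto \int f(g, x) \, d\mu(g)
\end{equation}
for each bounded continuous $f : H \times S^{1} \to \R$. For a walk with steps $g_{k}$ we put $Z_{a,b} = g_{b} \cdots g_{a+1}$, with $Z_{0} = Z_{a,a} = \mathrm{id}$.

\begin{lem}[Azuma's inequality \cite{Azuma}]\label{lem:azuma}
Let $X_{1}, \ldots, X_{n}$ be adapted to a filtration $(\mathcal{F}_{k})$, with $|X_{k}| \le M$ and $\E[X_{k} \mid \mathcal{F}_{k-1}] \le 0$. Then $\Prob(\sum_{k} X_{k} \ge t) \le e^{-t^{2}/(2nM^{2})}$ for $t>0$.
\end{lem}

The next observation is standard; compare \cite[Theorem 3.2]{Choi}.

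\begin{lem}\label{lem:noMeasure}
A proximal semigroup $G \subseteq H$ without a global fixed point preserves no probability measure.
\end{lem}

\begin{proof}
Suppose that $G$ preserves $\nu$. If $\nu$ has atoms, those of maximal mass form a finite invariant set. By proximality this set is a single point, which is then fixed. If $\nu$ has no atoms, choose $x, y$ cutting the circle into two intervals of mass $1/2$, and choose $\delta>0$ such that intervals shorter than $\delta$ have mass less than $1/2$. Then $d(gx, gy) \ge \delta$ for all $g \in G$, contrary to proximality.
\end{proof}

\begin{lem}\label{lem:disjoint}
Let $X$ and $Y$ be independent random subsets of $S^{1}$, each a union of at most $K$ closed intervals. If $\Prob(x \in X) \le p$ and $\Prob(x \in Y) \le p$ for all $x$, then $\Prob(X \cap Y \neq \emptyset) \le 2Kp$.
\end{lem}

\begin{proof}
When two closed intervals meet, one contains the left endpoint of the other (take $0$ as the left endpoint of $S^{1}$). Conditionally on $X$, the probability that $Y$ contains the left endpoint of some component of $X$ is at most $Kp$. The same holds with $X$ and $Y$ exchanged.
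\end{proof}

\section{North--south dynamics and random walks}\label{sec:walks}

\begin{dfn}\label{dfn:NS}
Let $K \ge 1$. A set $\U$ of probability measures on $H$ has \emph{north--south dynamics with $K$ intervals} if there are $C, c>0$ with the following property. For every $\U$-walk and every $n \ge 1$ there are random sets $R, A \subseteq S^{1}$, determined by $g_{1}, \ldots, g_{n}$, such that:
\begin{enumerate}
\item each of $R$ and $A$ is a union of at most $K$ closed intervals;
\item $Z_{n}(S^{1} \setminus R) \subseteq A$;
\item $\Prob(x \in R) \le Ce^{-cn}$ and $\Prob(x \in A) \le Ce^{-cn}$ for every $x \in S^{1}$.
\end{enumerate}
\end{dfn}

All five theorems rest on the following statement, which is proved in Section \ref{sec:test}.

\begin{prop}\label{prop:NS}
Suppose that $G_{\mu}$ preserves no probability measure on $S^{1}$.
\begin{enumerate}
\item[(a)] Some neighborhood of $\mu$ has north--south dynamics with $K$ intervals, for some $K$.
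\item[(b)] If $G_{\mu}$ is proximal, some neighborhood of $\mu$ has north--south dynamics with one interval.
\end{enumerate}
\end{prop}

By Lemma \ref{lem:noMeasure}, part (b) applies in Theorems \ref{thm:localProx} and \ref{thm:sync}. In this section $\U, K, C, c$ are given by the proposition, with $K=1$ in the proximal case. We write $R_{a,b}$ and $A_{a,b}$ for the sets attached to the steps $g_{a+1}, \ldots, g_{b}$. Thus
\begin{equation}\label{eqn:NS}
Z_{a,b}(S^{1} \setminus R_{a,b}) \subseteq A_{a,b},
\end{equation}
and sets attached to disjoint blocks of steps are independent. By Fubini's theorem, every probability measure $\nu$ on $S^{1}$ satisfies
\begin{equation}\label{eqn:fubini}
\E\, \nu(R_{a,b}) \le Ce^{-c(b-a)}, \qquad \E\, \nu(A_{a,b}) \le Ce^{-c(b-a)}.
\end{equation}
Since $\kappa$ may be decreased, it suffices in each theorem to treat $n \ge 2$ and to bound the probability of failure by $C'e^{-c'n}$, where $C', c'>0$ depend only on $K, C, c$.

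\subsection{Exponential synchronization}

\begin{proof}[Proof of Theorem \ref{thm:sync}]
If $x, y \notin R_{0,n}$, then $Z_{n}x$ and $Z_{n}y$ lie in the single interval $A_{0,n}$. Hence
\[
\E\, d(Z_{n}x, Z_{n}y) \le \Prob(x \in R_{0,n}) + \Prob(y \in R_{0,n}) + \E \Leb(A_{0,n}) \le 3Ce^{-cn}.
\]
By Markov's inequality, $d(Z_{n}x, Z_{n}y) \ge e^{-cn/2}$ has probability at most $3Ce^{-cn/2}$.
\end{proof}

\subsection{Probabilistic Tits alternative}

\begin{proof}[Proof of Theorem \ref{thm:probTits}]
Choose $K, C, c$ that work for both $\U_{1}$ and $\U_{2}$. Let $h = \lfloor n/2 \rfloor$, and mark the sets of the second walk with primes. By \eqref{eqn:NS},
\[
A_{0,h} \cap R_{h,n} = \emptyset \quad \Longrightarrow \quad Z_{n}(S^{1} \setminus R_{0,h}) \subseteq A_{h,n},
\]
and likewise for $Z_{n}'$. So $Z_{n}$ and $Z_{n}'$ form a Schottky pair as soon as $A_{0,h} \cap R_{h,n}$ and $A_{0,h}' \cap R_{h,n}'$ are empty and the four closed sets
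\[
R_{0,h}, \quad A_{h,n}, \quad R_{0,h}', \quad A_{h,n}'
\]
are pairwise disjoint. These are eight conditions, each asking two independent sets to be disjoint. By Lemma \ref{lem:disjoint}, they all hold with probability at least $1 - 16KCe^{-ch}$. When $K=1$, the four sets are intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weakTits}]
Given the semigroup $G$, let $\mu$ be a probability measure whose atoms form a countable dense subset of $G$ and carry all the mass. Then $G_{\mu} \supseteq G$, so $G_{\mu}$ preserves no probability measure, and it is proximal if $G$ is. The walk with step law $\mu$ stays in $G$ almost surely. Apply Theorem \ref{thm:probTits} with $\mu_{1} = \mu_{2} = \mu$ and $n$ large.
\end{proof}

\subsection{Local contraction}\label{subsec:local}

\begin{proof}[Proof of Theorems \ref{thm:local} and \ref{thm:localProx}]
Let $h = \lfloor n/2 \rfloor$ and $q = e^{-c/4}$. Put $p(h) = 0$. For $k \ge 2h$, let $p(k)$ be the largest of the numbers $h, 2h, 4h, \ldots$ that does not exceed $k/2$, so that $k/4 < p(k) \le k/2$. For $k = h$ and for $k \ge 2h$, write
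\[
R_{k} = R_{p(k),k}, \qquad A_{k} = A_{p(k),k}.
\]
These sets come from a block of at least $k/2$ steps. For $k \ge 2h$, the sets $A_{p(k)}$ and $R_{k}$ thus come from disjoint blocks of at least $k/8$ steps each. Definition \ref{dfn:NS}(3), Lemma \ref{lem:disjoint}, and Markov's inequality applied to \eqref{eqn:fubini} give
\begin{align*}
\Prob(x \in R_{h}) &\le Ce^{-ch}, &
\Prob\big(A_{p(k)} \cap R_{k} \neq \emptyset\big) &\le 2KCe^{-ck/8} && (k \ge 2h),\\
\Prob\big(\nu(R_{h}) > q^{n}\big) &\le Ce^{-ch + cn/4}, &
\Prob\big(\nu(A_{k}) > q^{k}\big) &\le Ce^{-ck/4} && (k \ge n).
\end{align*}
The sum of all these probabilities is at most $C'e^{-cn/8}$.

Suppose that none of these events occurs, and let $I = S^{1} \setminus R_{h}$. This open set contains $x$, has at most $K$ components, and satisfies $\nu(I) \ge 1-q^{n}$. We have $Z_{h}I \subseteq A_{h}$ by \eqref{eqn:NS}. For $k \ge 2h$, induction and \eqref{eqn:NS} give
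\[
Z_{k}I = Z_{p(k),k} Z_{p(k)} I \subseteq Z_{p(k),k} A_{p(k)} \subseteq A_{k},
\]
because $A_{p(k)}$ misses $R_{k}$. Hence $\nu(Z_{k}I) \le q^{k}$ for all $k \ge n$. When $K=1$, the set $I$ is an interval.
\end{proof}

Note that Theorem \ref{thm:local} relies only on part (a) of Proposition \ref{prop:NS}. We may therefore use it in the proof of part (b).

\section{Test function technique}\label{sec:test}

\begin{dfn}\label{dfn:test}
A \emph{test pair} for $\mu$ consists of a bounded continuous function $f : H \times S^{1} \to \R$ and a continuous function $u : S^{1} \to \R$ such that
\begin{equation}\label{eqn:test}
\int f(g, x) \, d\mu(g) < u(x) \quad \textrm{and} \quad \int f(g, g^{-1}x) \, d\mu(g) > u(x) + 1 \qquad \textrm{for all } x \in S^{1},
\end{equation}
and such that $V = \sup_{g \in H} \Var\big( f(g, \cdot) - u \big)$ is finite. We call $V$ the \emph{variation} of the pair.
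\end{dfn}

\subsection{Actions without invariant measure}

\begin{lem}\label{lem:HB}
If $G_{\mu}$ preserves no probability measure on $S^{1}$, then $\mu$ has a test pair.
\end{lem}

\begin{proof}
Let $\mathcal{L}$ be the linear span of the functions $\varphi(g)\psi(x)$, where $\varphi$ is bounded and continuous on $H$ and $\psi$ is Lipschitz on $S^{1}$. Define a linear map $D : \mathcal{L} \to C(S^{1})$ by
\[
Df(x) = \int \big( f(g, g^{-1}x) - f(g, x) \big) \, d\mu(g).
\]
Suppose that $D\mathcal{L}$ misses the open convex cone of strictly positive functions. By the Hahn--Banach and Riesz theorems, some probability measure $\nu$ on $S^{1}$ annihilates $D\mathcal{L}$. Given a Lipschitz function $\psi$, take
\[
\varphi(g) = \int \big( \psi(g^{-1}x) - \psi(x) \big) \, d\nu(x).
\]
Then $0 = \int D(\varphi\psi) \, d\nu = \int \varphi^{2} \, d\mu$, so the continuous function $\varphi$ vanishes on $\supp \mu$. As $\psi$ is arbitrary, every element of $\supp \mu$ preserves $\nu$, a contradiction.

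After scaling, we therefore have $f \in \mathcal{L}$ with $Df \ge 3$. Then $u(x) = 1 + \int f(g, x) \, d\mu(g)$ satisfies \eqref{eqn:test}. The functions $f(g, \cdot) - u$ are uniformly Lipschitz, so $V$ is finite.
\end{proof}

The next lemma is the heart of the paper.

\begin{lem}\label{lem:main}
Suppose that $\mu^{\ast m}$ has a test pair of variation $V$ for some $m \ge 1$. Then some neighborhood of $\mu$ has north--south dynamics with $K = \max\{1, \lfloor V/1.6 \rfloor\}$ intervals.
\end{lem}

\begin{proof}
Assume first that $m=1$. By the continuity of \eqref{eqn:cts} and the compactness of $S^{1}$, the inequalities \eqref{eqn:test} hold for all measures in a neighborhood $\U$ of $\mu$. Fix a $\U$-walk and $n \ge 1$, and consider the random continuous function
\[
T(x) = \sum_{k=1}^{n} \big( f(g_{k}, Z_{k-1}x) - u(Z_{k-1}x) \big).
\]
Since each $Z_{k-1}$ is a homeomorphism, $\Var T \le nV$. Put $M = 1 + \|f\|_{\infty} + \|u\|_{\infty}$ and $c = 1/(800M^{2})$.

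\medskip
\noindent\emph{Forward orbits.} Fix $x \in S^{1}$. By the first inequality in \eqref{eqn:test}, the $k$-th term of $T(x)$ has negative conditional mean given $g_{1}, \ldots, g_{k-1}$. Lemma \ref{lem:azuma} yields
\begin{equation}\label{eqn:forward}
\Prob\big( T(x) \ge 0.1n \big) \le e^{-cn}.
\end{equation}

\noindent\emph{Backward orbits.} Fix $y \in S^{1}$ and let $y_{k} = Z_{k,n}^{-1}y$. Then $y_{0} = Z_{n}^{-1}y$ and $Z_{k-1}y_{0} = y_{k-1} = g_{k}^{-1}y_{k}$. Moreover, $y_{k}$ depends only on $g_{k+1}, \ldots, g_{n}$. By the second inequality in \eqref{eqn:test}, the variable
\[
Y_{k} = 1 + u(y_{k}) - f(g_{k}, g_{k}^{-1}y_{k})
\]
has negative conditional mean given $g_{k+1}, \ldots, g_{n}$. The terms involving $u$ telescope:
\[
T(y_{0}) = n + u(y_{n}) - u(y_{0}) - \sum_{k=1}^{n} Y_{k}.
\]
If $n \ge 40M$, then $T(y_{0}) \le 0.9n$ forces $\sum_{k} Y_{k} \ge 0.1n - 2M \ge n/20$. Lemma \ref{lem:azuma}, applied to $Y_{n}, Y_{n-1}, \ldots, Y_{1}$, yields
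\begin{equation}\label{eqn:backward}
\Prob\big( T(Z_{n}^{-1}y) \le 0.9n \big) \le 2e^{-cn}.
\end{equation}
This also holds for $n<40M$, where the right side exceeds $1$.

\medskip
\noindent\emph{Counting peaks.} Let $R$ be the union of those components of $\{T \ge 0.1n\}$ that meet $\{T \ge 0.9n\}$. Unless $R = S^{1}$, each such component is a closed interval on which $T$ starts at $0.1n$, reaches $0.9n$ and returns to $0.1n$. It thus contributes at least $1.6n$ to $\Var T \le nV$. So $R$ is a union of at most $K$ closed intervals, and the same is true of
\[
A = Z_{n}\big( \overline{S^{1} \setminus R} \big).
\]
Both sets depend measurably on the steps, since $x \in R$ is a closed condition on $(T, x) \in C(S^{1}) \times S^{1}$. Clearly $Z_{n}(S^{1} \setminus R) \subseteq A$. Finally, $x \in R$ implies $T(x) \ge 0.1n$, and $y \in A$ implies $T(Z_{n}^{-1}y) \le 0.9n$. Hence \eqref{eqn:forward} and \eqref{eqn:backward} give Definition \ref{dfn:NS}(3) with $C=2$.

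\medskip
Now let $m$ be arbitrary, and let $\mathcal{W}$ be the neighborhood of $\mu^{\ast m}$ just obtained. Choose a neighborhood $\U$ of $\mu$ such that all convolutions of $m$ members of $\U$ lie in $\mathcal{W}$. If $(Z_{n})$ is a $\U$-walk, then $(Z_{m\ell})_{\ell}$ is a $\mathcal{W}$-walk. Given $n \ge m$, let $\ell = \lfloor n/m \rfloor$ and let $R, A$ be the sets for $Z_{m\ell}$. As $Z_{m\ell,n}$ is independent of $A$, the sets $R$ and $Z_{m\ell,n}A$ work for $Z_{n}$, with the bound $2e^{-c\ell} \le 2e^{c}e^{-cn/m}$. For $n<m$, take $R = A = S^{1}$.
\end{proof}

Lemmas \ref{lem:HB} and \ref{lem:main} prove Proposition \ref{prop:NS}(a), and with it Theorem \ref{thm:local}.

\subsection{Proximal actions}

For part (b) we exhibit a test pair of variation at most $3$. This requires only a qualitative form of synchronization, which is known from \cite{Malicet} and which we now derive from Theorem \ref{thm:local}.

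\begin{lem}\label{lem:soft}
Suppose that $G_{\mu}$ preserves no probability measure on $S^{1}$, and let $(Z_{k})$ be the walk with step law $\mu$.
\begin{enumerate}
\item For each $\eta>0$ there are $\delta>0$ and $k_{0}$ such that $\E \Leb(Z_{k}J) < \eta$ for all $k \ge k_{0}$ and all intervals $J$ of length at most $\delta$.
\item If $G_{\mu}$ is proximal, then $\theta_{k} = \sup_{x,y} \E\, d(Z_{k}x, Z_{k}y)$ tends to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Theorem \ref{thm:local} with $\nu = \Leb$ and with $n = k_{0}$ so large that $q^{n}$ and $\frac{1}{\kappa}e^{-\kappa n}$ are less than $\eta/2$. As $r$ decreases to $0$, the events
\[
\big\{ \Leb\big(Z_{k}B(x,r)\big) \le q^{k} \textrm{ for all } k \ge k_{0} \big\}
\]
increase, and their union contains the event of that theorem. So for some $r = r(x)>0$ this event has probability greater than $1 - \eta/2$, and then $\E \Leb(Z_{k}B(x, r(x))) < \eta$ for $k \ge k_{0}$. Take $\delta$ smaller than a Lebesgue number of the cover of $S^{1}$ by the balls $B(x, r(x))$.

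(2) Fix $\eta>0$ and take $\delta, k_{0}$ from (1). Consider the set of pairs $(x,y)$ such that
\[
\Prob\big( d(Z_{j}x, Z_{j}y) < \delta \big) > 1/N \quad \textrm{for some } 1 \le j \le N.
\]
These sets are open by Fatou's lemma and increase with $N$. They cover $S^{1} \times S^{1}$ by proximality, since a product of $j$ elements of $\supp \mu$ lies in $\supp \mu^{\ast j}$. By compactness, one $N$ works for all pairs. Given $(x,y)$, choose $j$ as above, condition on $Z_{j}$, and apply (1) when $d(Z_{j}x, Z_{j}y) < \delta$. This gives
\[
\theta_{k} \le \frac{\eta}{N} + \Big( 1 - \frac{1}{N} \Big) \max\{ \eta, \theta_{k-1}, \ldots, \theta_{k-N} \} \qquad (k \ge k_{0} + N).
\]
Taking upper limits on both sides, we get $\limsup_{k} \theta_{k} \le \eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:NS}(b)]
Let $(Z_{k})$ be the walk with step law $\mu$, and let $\check{\mu}$ be the image of $\mu$ under inversion. Then $G_{\check{\mu}}$ preserves no probability measure, and $Z_{m}^{-1}$ has law $\check{\mu}^{\ast m}$. Lemma \ref{lem:soft}(1), applied to $\check{\mu}$, gives $\epsilon \in (0, 1/2)$ such that
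\[
\E \Leb\big( Z_{m}^{-1}B(x, \epsilon) \big) < 1/6 \quad \textrm{for all } x \in S^{1}
\]
whenever $m$ is large enough. By Lemma \ref{lem:soft}(2), we can fix such an $m$ with $\theta_{m} < \epsilon/6$. Define
\[
F(g, x) = \Leb\{ z \in S^{1} : d(gx, gz) \ge \epsilon \}.
\]
This function is continuous by dominated convergence, because only two points $z$ satisfy $d(gx, gz) = \epsilon$. If $\gamma : \R \to \R$ is a lift of $g^{-1}$, then
\[
F(g, g^{-1}x) = 1 - \Leb\big( g^{-1}B(x, \epsilon) \big) = 1 - |\gamma(x+\epsilon) - \gamma(x-\epsilon)|.
\]
The monotone function $\gamma$ has variation $1$ on every interval of length $1$, so $\Var F(g, \cdot) \le 2$. Markov's inequality and the choices of $\epsilon$ and $m$ give
\[
\E\, F(Z_{m}, x) \le \theta_{m}/\epsilon < 1/6, \qquad \E\, F(Z_{m}, Z_{m}^{-1}x) > 5/6 \qquad (x \in S^{1}).
\]
Hence $f = \frac{3}{2}F$ and $u = \frac{1}{4}$ form a test pair for $\mu^{\ast m}$ of variation at most $3$. Since $3/1.6 < 2$, Lemma \ref{lem:main} gives $K=1$.
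\end{proof}

\begin{thebibliography}{DKN07}

\bibitem[Ant84]{Antonov}
V.~A. Antonov, \emph{Modeling of processes of cyclic evolution type. Synchronization by a random signal}, Vestnik Leningrad. Univ. Mat. Mekh. Astronom. (1984), no.~2, 67--76.

\bibitem[Aou11]{Aoun}
R.~Aoun, \emph{Random subgroups of linear groups are free}, Duke Math. J. \textbf{160} (2011), 117--173.

\bibitem[Azu67]{Azuma}
K.~Azuma, \emph{Weighted sums of certain dependent random variables}, T{\^o}hoku Math. J. (2) \textbf{19} (1967), 357--367.

\bibitem[Bil99]{Billingsley}
P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem[Bre60]{Breiman}
L.~Breiman, \emph{The strong law of large numbers for a class of Markov chains}, Ann. Math. Statist. \textbf{31} (1960), 801--803.

\bibitem[Cho25]{Choi}
I.~Choi, \emph{Pivoting technique for the circle homeomorphism group}, arXiv:2504.02788.

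\bibitem[DK07]{DK}
B.~Deroin and V.~Kleptsyn, \emph{Random conformal dynamical systems}, Geom. Funct. Anal. \textbf{17} (2007), 1043--1105.

\bibitem[DKN07]{DKN}
B.~Deroin, V.~Kleptsyn and A.~Navas, \emph{Sur la dynamique unidimensionnelle en r{\'e}gularit{\'e} interm{\'e}diaire}, Acta Math. \textbf{199} (2007), 199--262.

\bibitem[Ghy01]{Ghys}
{\'E}.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem[GV24]{GV}
M.~Gilabert Vio, \emph{Probabilistic Tits alternative for circle diffeomorphisms}, arXiv:2412.08779.

\bibitem[Gla17]{Glasner}
E.~Glasner, \emph{Short proofs of theorems of Malyutin and Margulis}, Proc. Amer. Math. Soc. \textbf{145} (2017), 5463--5467.

\bibitem[Gou22]{Gouezel}
S.~Gou{\"e}zel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. \textbf{4} (2022), 635--671.

\bibitem[KN04]{KN}
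V.~A. Kleptsyn and M.~B. Nalskii, \emph{Convergence of orbits in random dynamical systems on a circle}, Funktsional. Anal. i Prilozhen. \textbf{38} (2004), no.~4, 36--54.

\bibitem[Mal17]{Malicet}
D.~Malicet, \emph{Random walks on $\mathrm{Homeo}(S^{1})$}, Comm. Math. Phys. \textbf{356} (2017), 1083--1116.

\bibitem[MM26]{MM}
D.~Malicet and E.~Militon, \emph{Random actions of homeomorphisms of Cantor sets embedded in a line and Tits alternative}, Ann. H. Lebesgue \textbf{9} (2026), 33--64.

\bibitem[Mar00]{Margulis}
G.~Margulis, \emph{Free subgroups of the homeomorphism group of the circle}, C. R. Acad. Sci. Paris S{\'e}r. I Math. \textbf{331} (2000), 669--674.

\bibitem[Sul76]{Sullivan}
D.~Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\bibitem[Tit72]{Tits}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

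\end{thebibliography}

\end{document}
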